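\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{{\mathsf A}}
\newcommand{\B}{{\mathsf B}}
\newcommand{\sop}{{\mathsf{op}}}
\newcommand{\boT}{{\mathbb T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A short proof of a criterion for Ab5]
{A short proof of the Positselski--\v S\v tov\'\i\v cek criterion
for exactness of direct limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski and \v S\v tov\'\i\v cek showed that an abelian category
with products and an injective cogenerator $J$ has exact direct limits
if and only if the summation morphism $J^{(X)}\to J$ extends to $J^X$
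for every set~$X$. We give a short self-contained proof, based on one
telescoping formula which solves any finitely solvable system of linear
equations. It uses no monads, no limit terms, and no reduction of
directed systems to chains.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\medskip

Grothendieck's axiom Ab5 \cite[N$^\circ$\,1.5]{GrToh} asks that direct
limits in a cocomplete abelian category $\A$ be exact. When $\A$ also
has products, one of the first consequences of the axiom is that
coproducts embed into products, since a coproduct is the direct limit of
its finite subcoproducts and each of these is a direct summand of the
product. In Mitchell's terminology \cite[Section~III.1]{Mit}, this is
the implication from $C_3$ to~$C_2$.

Positselski and \v S\v tov\'\i\v cek \cite[Theorem~3.3]{PS} discovered
a strong converse: \emph{an abelian category $\A$ with products and an
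injective cogenerator $J$ satisfies Ab5 if and only if the canonical
morphism $J^{(X)}\rarrow J^X$ is a monomorphism for every set $X$, and
if and only if the summation morphism $J^{(X)}\rarrow J$ factors through
this canonical morphism for every~$X$}. For a module $J$ over a ring,
the last condition is the criterion of Jensen and Lenzing for
pure-injectivity \cite[Theorem~7.1]{JL}. The theorem has since become a
tool for recognizing $t$-structures with Ab5 or Grothendieck
hearts~\cite{SS}.

The proof in~\cite{PS} has three stages. First, $\A^\sop$ is identified
with the category of modules over an additive monad on sets. Next,
inverse limits are reduced to well-ordered ones by means of
\cite[Lemma~1.6]{AR}, and their exactness is shown, by a splitting
argument in a diagram category, to amount to the existence of
\emph{limit terms} in the monad. Finally, two transfinite constructions
convert summation terms into limit terms and back.

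In this paper we prove the theorem directly. In $\A^\sop$, lifting an
element along an inverse limit of epimorphisms means solving a finitely
solvable system of linear equations. We well-order the equations in an
arbitrary way, choose a solution $m_F$ of each finite subsystem $F$,
and put
\[
 m_F^\beta=m_F+\sum_{\alpha<\beta}
 \bigl(m^\alpha_{F\cup\{\alpha\}}-m^\alpha_F\bigr),
\]
where the infinite sums are supplied by the hypothesis on~$J$. An
induction of a few lines shows that $m_F^\beta$ solves the first $\beta$
equations as well as those in~$F$. This is the only induction in the
proof, and it does not distinguish between successor and limit ordinals.

Several ingredients are borrowed. The passage to $\A^\sop$, the infinite
sums and the easy implications come from~\cite{PS}. The closest
precursor of our formula is the recursion
$\lim_{\gamma<\beta}m_\gamma=\sum_{\gamma<\beta}
(m_\gamma-\lim_{\delta<\gamma}m_\delta)$ in the proof of
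\cite[Proposition~3.2]{PS}, which applies to well-ordered sequences.
For modules over a ring, pure-injectivity is equivalent to the
solvability of all finitely solvable linear systems~\cite{War}, so
Proposition~\ref{prop:compact} below is a categorical counterpart of one
implication in the Jensen--Lenzing criterion. Deducing exactness of
inverse limits from a compactness property is also classical; see
\cite[\S7]{Jen} for linearly compact modules. What we add is the finite
parameter $F$ in the recursion. Thanks to it, the well-ordering need not
have anything to do with the order of the directed set, and all inverse
systems are treated at once. None of the results just quoted is used in
the proof.

\bigskip
\section{Preliminaries} \label{sec:prelim}
\medskip

As in~\cite{PS}, we work in the opposite category. Thus $\B$ denotes an
abelian category with coproducts and a projective generator~$P$.

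By an \emph{element} of an object $M\in\B$ we mean a morphism
$m\colon P\rarrow M$. A morphism $a\colon M\rarrow N$ takes it to the
element $am$ of~$N$. The functor $\Hom_\B(P,-)$ is exact and faithful,
so $a$ is an epimorphism if and only if it is surjective on elements.
By the universal properties, the elements of a product are the families
of elements of the factors, and the elements of an inverse limit are the
compatible families.

The following standard fact is needed for the main theorem to make
sense. We recall a proof for completeness.

\begin{lem} \label{lem:products}
The category $\B$ has products, and hence all limits.
\end{lem}

\begin{proof}
Given objects $M_x$, $x\in X$, put $S=\prod_x\Hom_\B(P,M_x)$, and let
$q_x\colon P^{(S)}\rarrow M_x$ be the morphism with the component $s_x$
at $s\in S$. Let $K$ be the set of elements of $P^{(S)}$ annihilated by
all the $q_x$, and let $M$ be the cokernel of $P^{(K)}\rarrow P^{(S)}$.
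The $q_x$ factor through $M$ and induce a natural map
$\Hom_\B(L,M)\rarrow\prod_x\Hom_\B(L,M_x)$. For $L=P$ it is surjective
by the choice of $S$, and injective because an element of its kernel
lifts to an element of~$K$. Both sides take colimits in $L$ to limits,
and every $L$ is a cokernel of a morphism between copowers of~$P$. So
the map is bijective for all~$L$.
\end{proof}

For a set $X$ and $x\in X$, let $p_x\colon P^{(X)}\rarrow P$ be the
identity on the summand indexed by $x$ and zero on the others. The
\emph{canonical morphism} $\eta_X\colon P^{(X)}\rarrow P^X$ has the
components $p_x$, and the \emph{diagonal} $\Delta_X\colon P\rarrow P^X$
has all its components equal to~$\id_P$.

\bigskip
\section{Infinite summation and systems of equations} \label{sec:sums}
\medskip

Let $X$ be a set for which $\Delta_X$ factors through $\eta_X$. Fix a
factorization, that is, a morphism $t\colon P\rarrow P^{(X)}$ with
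$p_xt=\id_P$ for all $x\in X$. Given a subset $Y\subset X$ and elements
$m_y$, $y\in Y$, of an object $M$, we define
\[
 \sum_{y\in Y}m_y=\mu t,
\]
where $\mu\colon P^{(X)}\rarrow M$ has the component $m_y$ at each
$y\in Y$ and zero components outside~$Y$. We will use only three
properties of these sums.

\begin{enumerate}
\item[(S1)] $a\sum_{y\in Y}m_y=\sum_{y\in Y}am_y$ for every morphism
$a\colon M\rarrow N$.
\item[(S2)] Omitting any set of zero summands does not change a sum.
\item[(S3)] $\sum_{y\in Y\cup\{x\}}m_y=\bigl(\sum_{y\in Y}m_y\bigr)+m_x$
for $x\in X\setminus Y$.
\end{enumerate}

Indeed, (S1) says that $a(\mu t)=(a\mu)t$. Omitting zero summands does
not change~$\mu$. Adjoining the summand $m_x$ replaces $\mu$ by
$\mu+m_xp_x$, and $m_xp_xt=m_x$. Note also that a sum of zeros is zero,
as $\mu=0$ in this case.

A \emph{linear equation} for an unknown element $m$ of $M$ is a
condition $am=b$, where $a\colon M\rarrow N$ is a morphism and $b$ is an
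element of~$N$. In a system of such equations, the object $N$ may vary
from one equation to another.

\begin{prop} \label{prop:compact}
Assume that $\Delta_X$ factors through $\eta_X$, and let $a_xm=b_x$,
$x\in X$, be a system of linear equations for an element $m$ of
$M\in\B$. If every finite subsystem has a solution, then so does the
whole system.
\end{prop}

\begin{proof}
Identify $X$ with an ordinal $\lambda$. For each finite
$F\subset\lambda$, choose a solution $m_F$ of the equations indexed
by~$F$. By recursion on $\beta\le\lambda$, simultaneously for all finite
$F\subset\lambda$, define
\begin{equation} \label{eq:recursion}
 m_F^\beta=m_F+\sum_{\alpha<\beta}
 \bigl(m^\alpha_{F\cup\{\alpha\}}-m^\alpha_F\bigr).
\end{equation}
By (S3), for every $\gamma<\lambda$ we have
\begin{equation} \label{eq:telescope}
 m_F^{\gamma+1}
 =m_F^\gamma+\bigl(m^\gamma_{F\cup\{\gamma\}}-m^\gamma_F\bigr)
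 =m^\gamma_{F\cup\{\gamma\}}.
\end{equation}
We prove by induction on $\beta$ that, for all finite $F\subset\lambda$,
\begin{equation} \label{eq:claim}
 a_\gamma m_F^\beta=b_\gamma
 \qquad\text{whenever $\gamma\in F$ or $\gamma<\beta$.}
\end{equation}
Let $\alpha<\beta$. If $\gamma\in F$ or $\gamma<\alpha$, then
$a_\gamma$ takes both $m^\alpha_{F\cup\{\alpha\}}$ and $m^\alpha_F$ to
$b_\gamma$ by the inductive hypothesis, so it annihilates the summand
indexed by $\alpha$ in~\eqref{eq:recursion}.

Thus for $\gamma\in F$ all the summands are annihilated, and (S1) gives
$a_\gamma m_F^\beta=a_\gamma m_F=b_\gamma$. For $\gamma<\beta$ the
summands with $\alpha>\gamma$ are annihilated, and therefore
\[
 a_\gamma m_F^\beta=a_\gamma m_F^{\gamma+1}
 =a_\gamma m^\gamma_{F\cup\{\gamma\}}=b_\gamma.
\]
Here the first equality holds by (S1) and (S2), the second
by~\eqref{eq:telescope}, and the third by the inductive hypothesis. This
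proves~\eqref{eq:claim}. In particular, $m_\varnothing^\lambda$ solves
the whole system.
\end{proof}

\bigskip
\section{Exactness of inverse limits} \label{sec:limits}
\medskip

We come to the main theorem, in the form in which it is stated in
\cite[Theorem~3.3]{PS}. The formulation in the introduction is obtained
by taking $\B=\A^\sop$ and $P=J$.

\begin{thm}[Positselski--\v S\v tov\'\i\v cek] \label{thm:main}
For an abelian category $\B$ with coproducts and a projective generator
$P$, the following are equivalent:
\begin{enumerate}
\item[(i)] inverse limits over directed sets are exact in $\B$;
\item[(ii)] $\eta_X\colon P^{(X)}\rarrow P^X$ is an epimorphism for
every set $X$;
\item[(iii)] $\Delta_X\colon P\rarrow P^X$ factors through $\eta_X$ for
every set $X$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\,\Rightarrow\,$(ii). The morphism $\eta_X$ is the inverse limit of
the split epimorphisms $(p_x)_{x\in F}\colon P^{(X)}\rarrow P^F$, where
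$F$ ranges over the finite subsets of~$X$.

(ii)$\,\Rightarrow\,$(iii). The object $P$ is projective.

(iii)$\,\Rightarrow\,$(i). Limits are left exact, so we have to show
that inverse limits preserve epimorphisms. Let
$(f_i\colon M_i\rarrow N_i)_{i\in I}$ be a morphism of inverse systems
over a directed set $I$, with every $f_i$ an epimorphism. Write
$u_{ij}\colon M_j\rarrow M_i$, $i\le j$, for the transition morphisms.
A preimage of an element $(n_i)$ of $\varprojlim N_i$ in
$\varprojlim M_i$ is the same thing as an element $m=(m_i)$ of
$M=\prod_iM_i$ satisfying the linear equations
\begin{equation} \label{eq:system}
 f_im_i=n_i\quad(i\in I),\qquad\qquad u_{ij}m_j-m_i=0\quad(i\le j).
\end{equation}
Given finitely many of these equations, let $k\in I$ be an upper bound
of the indices occurring in them, and choose an element $e$ of $M_k$
with $f_ke=n_k$. They are then solved by putting $m_i=u_{ik}e$ for
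$i\le k$ and $m_i=0$ for all other~$i$. By
Proposition~\ref{prop:compact}, the whole system~\eqref{eq:system} has a
solution.
\end{proof}

We close with two by-products of the argument.

\begin{rem}
For an infinite directed set $I$, the system~\eqref{eq:system} has $|I|$
equations. So condition~(iii) for the single set $X=I$ already implies
that inverse limits over $I$ are exact. The proof also applies to limits
over a small cofiltered category. One writes an equation of the second
kind for each arrow, and replaces the upper bound $k$ by a cone over the
finitely many objects and arrows involved.
\end{rem}

\begin{rem}
The same device proves the nonadditive result \cite[Theorem~2.3]{PS},
again without a reduction to chains. Let $\boT$ be a monad on sets. A
\emph{limit term} for an ordinal $\beta>0$ is an element of
$\bigcap_{\alpha<\beta}\boT(\beta\setminus\alpha)\subset\boT(\beta)$
which is sent to the free generator by $\boT(\beta)\rarrow\boT(1)$. It
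defines on each $\boT$-module $M$ an operation
$\lim_{\alpha<\beta}\colon M^\beta\rarrow M$. This operation commutes
with homomorphisms, does not depend on any proper initial segment of its
argument, and takes a constant sequence to its value. The result says
that \emph{inverse limits of $\boT$-modules preserve surjections if and
only if limit terms exist for all $\beta>0$}.

Necessity follows, as in~\cite{PS}, by taking the inverse limit of the
surjections $\boT(\beta\setminus\alpha)\rarrow\boT(1)$. For sufficiency,
consider the equations $f_im_i=n_i$ and $u_{ij}m_j=m_i$. They are
finitely solvable as above, with an arbitrary preimage of $n_i$ in place
of $0$ when $i\not\le k$. By the three properties just listed, if all
the terms of a sequence from some index on satisfy one of these
equations, then so does its limit. Index the equations by an
ordinal~$\lambda$, and replace~\eqref{eq:recursion} by
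\[
 m_F^0=m_F,\qquad m_F^{\gamma+1}=m^\gamma_{F\cup\{\gamma\}},\qquad
 m_F^\beta=\lim_{\alpha<\beta}m_F^\alpha
 \ \text{ for limit ordinals }\beta.
\]
By induction, $m_F^\beta$ satisfies the equation indexed by $\gamma$
whenever $\gamma\in F$ or $\gamma<\beta$. Hence $m_\varnothing^\lambda$
is the required preimage.
\end{rem}

\bigskip
\begin{thebibliography}{9}

\bibitem{AR}
J.~Ad\'amek, J.~Rosick\'y.
Locally presentable and accessible categories.
London Math.\ Society Lecture Note Series 189,
Cambridge University Press, 1994.

\bibitem{GrToh}
A.~Grothendieck.
Sur quelques points d'alg\`ebre homologique.
\textit{T\^ohoku Math.\ J.} \textbf{9}, p.~119--221, 1957.

\bibitem{Jen}
C.~U.~Jensen.
Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en
th\'eorie des modules.
Lecture Notes in Math.\ 254, Springer, 1972.

\bibitem{JL}
C.~U.~Jensen, H.~Lenzing.
Model theoretic algebra with particular emphasis on fields, rings,
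modules.
Algebra, Logic and Applications 2, Gordon and Breach, 1989.

\bibitem{Mit}
B.~Mitchell.
Theory of categories.
Academic Press, 1965.

\bibitem{PS}
L.~Positselski, J.~\v S\v tov\'\i\v cek.
Exactness of direct limits for abelian categories with an injective
cogenerator.
\textit{J.\ Pure Appl.\ Algebra} \textbf{223}, p.~3330--3340, 2019.
\texttt{arXiv:1805.05156}.

\bibitem{SS}
M.~Saor\'\i n, J.~\v S\v tov\'\i\v cek.
$t$-structures with Grothendieck hearts via functor categories.
\texttt{arXiv:2003.01401}.

\bibitem{War}
R.~B.~Warfield, Jr.
Purity and algebraic compactness for modules.
\textit{Pacific J.\ Math.} \textbf{28}, p.~699--719, 1969.

\end{thebibliography}

\end{document}
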